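\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{qcircuit}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Particle-conserving brick-wall circuits with fewer than three CNOTs per gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic particle-conserving two-qubit gate needs three CNOTs, and brick-wall circuits are normally compiled at this rate. We show that a whole circuit can be cheaper than the sum of its gates. Every brick-wall circuit of $M$ XXZ gates on $L$ qubits, with arbitrary angles, has an exact implementation with $\frac52M+O(L)$ CNOTs, using long-range CNOTs and no ancillas. At fixed particle number, the same holds for general particle-conserving gates whose phases enclose no flux. We extend the construction to three-site gates with spin-flip symmetry, which cost five CNOTs each. This gives circuits with nearest- and next-nearest-neighbour gates at $5/3$ CNOTs per gate. Finally, we prove that separately compiled two-qubit particle-conserving gates supply at most one independent parameter per CNOT, and we construct a particle-conserving circuit that supplies $8/5$.
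\end{abstract}

\maketitle

\section{Introduction}

The size of the computations that near-term quantum processors can run is largely set by the errors of their entangling gates~\cite{preskill}. A trial state for the variational quantum eigensolver (VQE)~\cite{peruzzo} should therefore use few of them. When the Hamiltonian conserves particle number, a common choice is a brick-wall circuit of two-qubit gates that conserve it too~\cite{barkoutsos,gard}.

Ayeni~\cite{ayeni} constructed such gates by fusing two qubits into a $\mathbb Z_2$ charge basis, applying a controlled operation, and splitting them again. That work compares two gates $A$ and $B$, with two parameters each, to a general gate $G$ with four parameters and four CNOTs. It finds numerically that $G$ performs best. It also extends the circuits from nearest-neighbour (NN) to next-nearest-neighbour (NNN) gates by means of long-range CNOTs.

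The cost of an isolated gate is settled: three CNOTs always suffice, and a generic XXZ gate needs three~\cite{vatan,vidal,smb}. Three CNOTs per gate is also the standard count for Heisenberg chains~\cite{chowdhury} and for all-to-all exchange interactions~\cite{hall,amitrano}. Lower exact counts are known at special angles. Free-fermion circuits can be compressed~\cite{kokcu}, and some gates, including $A$, need only two CNOTs if their outputs may be relabelled~\cite{cross}. Closest to our work, Yang and Negishi~\cite{yang,negishi} encode three Heisenberg spins so that their interaction acts on two qubits. They use this to design a different product formula, which on a chain costs seven CNOTs per three-site block~\cite{yang}. We know of no earlier exact compilation of a generic XXZ brick-wall circuit on a long chain at a rate below three.

In this paper we lower the rate to $5/2$ for NN circuits (Theorem~\ref{thm:nn}) and to five per three-site gate (Theorem~\ref{thm:nnn}). We also prove that $G$ has the largest possible number of independent parameters per CNOT among separately compiled two-qubit particle-conserving gates, and we exceed this number by a factor $8/5$ (Theorem~\ref{thm:dim}).

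Several ingredients are known. Our basis is the one that maps the XXZ chain to the Ashkin--Teller chain~\cite{kohmoto}, and a CNOT form of this duality appears in Ref.~\cite{schaller}. Keeping a Clifford basis between successive rotations is the principle of Pauli-frame compilers~\cite{schmitz,zyang}. The reduction of three spins to two qubits is that of Ref.~\cite{yang}. The new step is Lemma~\ref{lem:exchange}, which shows that two successive reductions occur inside a single exchange of two pairs of qubits.

Section~\ref{sec:basis} develops the basis transformations. Section~\ref{sec:types} identifies the particle-conserving gates to which they apply. Section~\ref{sec:walls} constructs the brick-wall circuits, Sec.~\ref{sec:compare} compares them with earlier ones, and Sec.~\ref{sec:conclusion} concludes. Two proofs are given in the appendices.

\section{$\mathbb Z_2\times\mathbb Z_2$-symmetric gates and basis transformations}
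\label{sec:basis}

\subsection{The general idea}

We enlarge the $\mathbb Z_2$ symmetry of Ref.~\cite{ayeni} by the spin flip, and we fuse the whole chain once. The circuit then moves from one fused basis to the next and splits only at the end.

The chain is open and has $L=2q\ge4$ sites with occupations $n_j\in\{0,1\}$. Its $N$-particle space is $\mathcal H_{N,L}$. We call the physical qubits \emph{wires}, to distinguish them from sites. One-qubit gates are free, a CNOT may join any two wires, and a CZ counts as one CNOT. We use no ancillas or measurements, and we ignore global phases. Outputs may appear in a known order that does not depend on the angles. Restoring the order would cost at most $3(L-1)$ further CNOTs for the entire circuit.

\subsection{Flip-symmetric gates}

We call a gate \emph{flip-symmetric} if it commutes with $X\otimes\cdots\otimes X$ and $Z\otimes\cdots\otimes Z$ on its sites. Such a gate is a linear combination of products of an even number of $X$ operators and an even number of $Z$ operators. On consecutive sites, it is therefore a polynomial in the bond operators $X_jX_{j+1}$ and $Z_jZ_{j+1}$.

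On two sites the flip-symmetric gates are
\begin{equation}
V(x,y,z)=e^{i(xXX+yYY+zZZ)},
\end{equation}
where $YY=-(XX)(ZZ)$. Those that conserve particle number are the XXZ gates
\begin{equation}
K(\theta,\zeta)=V(\theta,\theta,\zeta).
\end{equation}

\subsection{The fused basis}

Sites $2k-1$ and $2k$ form \emph{cell} $k$, for $1\le k\le q$. In the \emph{fused basis}, the two wires of cell $k$ hold
\begin{equation}
p_k=n_1\oplus\cdots\oplus n_{2k-1},\qquad c_k=n_{2k-1}\oplus n_{2k}.
\end{equation}
The map $F$ to this basis is obtained as follows.
\begin{enumerate}
\item For $j=L,L-1,\dots,2$, apply a CNOT from wire $j-1$ to wire $j$. Wire $j$ then holds $n_{j-1}\oplus n_j$.
\item For $k=1,\dots,q-1$, apply a CNOT from wire $2k-1$ to wire $2k+1$.
\end{enumerate}
Thus $F$ and $F^{-1}$ each cost $3q-2$ CNOTs.

Whenever the wires hold independent parities of the occupations, two rules translate operators on sites into operators on wires. First, $X_iX_j$ flips exactly the wires whose parity contains one of $n_i,n_j$ but not the other. Second, if a wire holds the parity of a set of sites, then $Z$ on that wire is the product of $Z$ over the set.

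For example, $XX$ and $ZZ$ on cell $k$ become $X_{p_k}$ and $Z_{c_k}$. A gate $V$ on one cell therefore becomes
\begin{equation}
\label{eq:cell}
e^{ixX_{p_k}}\,e^{izZ_{c_k}}\;\mathrm{CZ}\;e^{-iyX_{p_k}}\;\mathrm{CZ},
\end{equation}
which costs two CNOTs.

\subsection{Exchanging two cells}

Take cells $k$ and $k+1$ and renumber their sites $1,2,3,4$. Let $w_1,w_2,w_3,w_4$ be the wires holding $p_k,c_k,p_{k+1},c_{k+1}$, and let $\tilde X_i,\tilde Z_i$ act on $w_i$. We apply three stages of two CNOTs each, with arrows pointing from control to target:
\begin{equation}
\begin{aligned}
\text{I}:&\quad w_1\to w_3,\quad w_4\to w_2,\\
\text{II}:&\quad w_3\to w_1,\quad w_2\to w_4,\\
\text{III}:&\quad w_1\to w_3,\quad w_4\to w_2.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:exchange}
After stage I, every flip-symmetric gate on sites $2,3,4$ acts only on $w_3,w_4$. After stage II, every flip-symmetric gate on sites $1,2,3$ acts only on $w_3,w_4$. After stage III the chain is again in the fused basis, with the wires of the two cells exchanged.
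\end{lemma}

\begin{proof}
Let $\eta$ be the parity of all sites to the left of the two cells, and write $n_{23}=n_2\oplus n_3$, and so on. The wires hold
\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
 & w_1&w_2&w_3&w_4\\ \hline
\text{start}&\eta\oplus n_1&n_{12}&\eta\oplus n_{123}&n_{34}\\
\text{I}&\eta\oplus n_1&n_{1234}&n_{23}&n_{34}\\
\text{II}&\eta\oplus n_{123}&n_{1234}&n_{23}&n_{12}\\
\text{III}&\eta\oplus n_{123}&n_{34}&\eta\oplus n_1&n_{12}
\end{array}
\end{equation}
The last row proves the last claim. Every other wire contains all four occupations or none of them, so it is unaffected by the bond operators on these sites. After stage I, the two rules give
\begin{equation}
\label{eq:dictI}
\begin{aligned}
X_2X_3&=\tilde X_4,& Z_2Z_3&=\tilde Z_3,\\
X_3X_4&=\tilde X_3,& Z_3Z_4&=\tilde Z_4.
\end{aligned}
\end{equation}
After stage II they give
\begin{equation}
\label{eq:dictII}
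\begin{aligned}
X_2X_3&=\tilde X_4,& Z_2Z_3&=\tilde Z_3,\\
X_1X_2&=\tilde X_3,& Z_1Z_2&=\tilde Z_4.
\end{aligned}
\end{equation}
The gates in question are polynomials in these operators.
\end{proof}

We define a \emph{brick} to be a flip-symmetric gate $T$ on sites $2,3,4$, followed by a flip-symmetric gate $T'$ on sites $1,2,3$. Let $W$ and $W'$ be their images under Eqs.~\eqref{eq:dictI} and \eqref{eq:dictII}. By Lemma~\ref{lem:exchange}, the brick is implemented by
\begin{equation}
\label{eq:brick}
\begin{matrix}
\Qcircuit @C=.6em @R=.8em {
\lstick{p_k} & \ctrl{2} & \qw & \qw & \targ & \qw & \qw & \ctrl{2} & \qw & \rstick{p_{k+1}} \qw \\
\lstick{c_k} & \qw & \targ & \qw & \qw & \ctrl{2} & \qw & \qw & \targ & \rstick{c_{k+1}} \qw \\
\lstick{p_{k+1}} & \targ & \qw & \multigate{1}{W} & \ctrl{-2} & \qw & \multigate{1}{W'} & \targ & \qw & \rstick{p_k} \qw \\
\lstick{c_{k+1}} & \qw & \ctrl{-2} & \ghost{W} & \qw & \targ & \ghost{W'} & \qw & \ctrl{-2} & \rstick{c_k} \qw
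}
\end{matrix}
\end{equation}
We never undo the exchange. Later gates are addressed to the wires that currently hold each cell.

\subsubsection{Example: four two-qubit gates}

\begin{lemma}
\label{lem:ten}
In the fused basis, four arbitrary gates $V$ on the bonds $(2,3)$, $(3,4)$, $(1,2)$, $(2,3)$, applied in this order, cost ten CNOTs in total.
\end{lemma}

\begin{proof}
The first two gates form $T=V_{34}(x',y',z')V_{23}(x,y,z)$. By Eq.~\eqref{eq:dictI}, $Y_2Y_3=-\tilde Z_3\tilde X_4$ and $Y_3Y_4=-\tilde X_3\tilde Z_4$. Conjugation by CZ on $w_3,w_4$ sends $\tilde X_4$ to $\tilde Z_3\tilde X_4$ and $\tilde X_3$ to $\tilde X_3\tilde Z_4$. Hence
\begin{equation}
\label{eq:W}
\begin{split}
W={}&e^{i(x'\tilde X_3+z'\tilde Z_4)}\;\mathrm{CZ}\;e^{-i(y'\tilde X_3+y\tilde X_4)}\\
&\times\mathrm{CZ}\;e^{i(z\tilde Z_3+x\tilde X_4)}.
\end{split}
\end{equation}
Each exponential is a product of one-qubit gates. The last two gates form $T'$. By Eq.~\eqref{eq:dictII}, $W'$ has the form \eqref{eq:W} with its own angles and with the five factors in reverse order. Circuit~\eqref{eq:brick} thus has $6+2+2$ CNOTs.
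\end{proof}

\section{Types of particle-conserving gates}
\label{sec:types}

The gate $G(\alpha,\theta,\phi_1,\phi_2)$ of Ref.~\cite{ayeni} fixes $\ket{00}$ and $\ket{11}$. On the span of $\ket{01}$ and $\ket{10}$ it is the general unitary $e^{i\alpha}e^{i\phi_1\sigma^z/2}e^{i\theta\sigma^y}e^{i\phi_2\sigma^z/2}$. With $R(\phi)=e^{i\phi(n_{j+1}-n_j)/2}$, this reads
\begin{equation}
\label{eq:G}
G=R(\phi_1-\tfrac\pi2)\,K(\tfrac\theta2,-\tfrac\alpha2)\,R(\phi_2+\tfrac\pi2).
\end{equation}
Every particle-conserving two-qubit gate equals $e^{i\lambda(n_j+n_{j+1})}G$ for some $\lambda$ and some $G$. In particular,
\begin{align}
A(\theta,\phi)&=G(-\tfrac\pi2,\tfrac\pi2-\theta,\phi+\pi,-\phi),\\
B(\theta,\phi)&=e^{i\phi(n_j+n_{j+1})/2}K(-\tfrac\theta2,\tfrac\phi4).
\end{align}

An NN brick-wall circuit with $m$ layers has half-layers $s=1,\dots,2m$. Half-layer $s$ acts on the bonds $(j,j+1)$ with $j\equiv s\pmod 2$, so there are $M=m(L-1)$ gates. As in Ref.~\cite{ayeni}, $C_A$, $C_B$ and $C_G$ denote the circuits built from each gate type.

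By Eq.~\eqref{eq:G}, any such particle-conserving circuit consists of XXZ gates together with phases $e^{i\mu_j^sn_j}$ placed after half-layer $s$, for $0\le s\le2m$. The \emph{flux} between two successive gates on bond $(j,j+1)$ is
\begin{equation}
\Phi_j^s=\mu_j^{s-1}+\mu_j^s-\mu_{j+1}^{s-1}-\mu_{j+1}^s,
\end{equation}
where $2\le j\le L-2$, $2\le s\le2m-1$ and $j\not\equiv s\pmod2$. The circuit is \emph{flux-free} if it can be written so that all fluxes vanish modulo $2\pi$. The following circuits are flux-free:
\begin{itemize}
\item $C_G$ with common values of $\phi_1,\phi_2$ and independent $\alpha,\theta$ in every gate;
\item any circuit that repeats one particle-conserving gate;
\item $C_B$ with one value of $\phi$ per half-layer and independent $\theta$ in every gate.
\end{itemize}
In the first two cases, an interior site is alternately the left and the right site of a gate, so $\mu_j^{s-1}+\mu_j^s$ does not depend on $j$. In the third, $\mu_j^s$ itself is the same on all interior sites.

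\begin{lemma}
\label{lem:gauge}
A flux-free circuit can be rewritten with the same XXZ gates and with $\mu_j^s=0$ whenever $2\le j\le L-1$ and $1\le s\le2m-1$.
\end{lemma}

The proof is given in Appendix~\ref{app:gauge}.

\section{Brick-wall circuits in the fused basis}
\label{sec:walls}

We arrange bricks in \emph{rounds}. Round $t$ has a brick on cells $k,k+1$ for every $k\equiv t\pmod2$ with $1\le k\le q-1$. An end cell that belongs to no brick is \emph{unmatched} and receives one gate $V$.

\subsection{Circuits with NN gates}

\begin{theorem}
\label{thm:nn}
Every NN brick-wall circuit of flip-symmetric gates, with $m$ layers and $M=m(L-1)$ gates, has an exact implementation with at most
\begin{equation}
\label{eq:count}
\tfrac52M-\tfrac12m+\tfrac72L-4
\end{equation}
CNOTs. For each $N$, the same bound holds for every flux-free particle-conserving brick-wall circuit acting on $\mathcal H_{N,L}$.
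\end{theorem}

\begin{proof}
Write the circuit as $U=E_mO_m\cdots E_1O_1$, where $O_t$ acts inside the cells and $E_t$ acts on the bonds $(2k,2k+1)$. Let $E_t^{(u)}$ collect the gates of $E_t$ with $k\equiv u\pmod2$. Since $E_t=E_t^{(t+1)}E_t^{(t)}$, we have
\begin{equation}
\begin{aligned}
U&=E_m^{(m+1)}\,Q_m\cdots Q_2\,E_1^{(1)}O_1,\\
Q_t&=E_t^{(t)}\,O_t\,E_{t-1}^{(t)}.
\end{aligned}
\end{equation}
Each $Q_t$ is a round whose bricks have the form in Lemma~\ref{lem:ten}. We implement $U$ as follows.
\begin{enumerate}
\item Apply $E_1^{(1)}O_1$ with three CNOTs per gate, and then apply $F$.
\item Apply $Q_2,\dots,Q_m$, using Lemma~\ref{lem:ten} for bricks and Eq.~\eqref{eq:cell} for unmatched cells.
\item Apply $F^{-1}$, and then apply $E_m^{(m+1)}$ with three CNOTs per gate.
\end{enumerate}
Relative to three CNOTs per gate, a brick saves two and an unmatched cell saves one. Each round therefore saves $q$. The total is
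\[
3M-q(m-1)+2(3q-2),
\]
which equals \eqref{eq:count} because $qm=(M+m)/2$.

For a flux-free circuit, first apply Lemma~\ref{lem:gauge}. The phases with $s=0$ or $s=2m$ are one-qubit gates at the input or output. The others act on sites $1$ and $L$. They commute with every $E_t$, so they can be placed at the boundaries between rounds. There $Z_1=Z_{p_1}$, and on $\mathcal H_{N,L}$ we have $Z_L=(-1)^NZ_{p_q}$. These phases are therefore free.
\end{proof}

The count \eqref{eq:count} is below $3M$ for every $m\ge7$. For example, the layer formula of Ref.~\cite{ayeni} gives $m=10$ for four particles on eight sites. A flux-free $C_G$ of this size takes $280$ CNOTs with the decomposition given there, $210$ with optimal individual gates, and $194$ by Theorem~\ref{thm:nn}.

\subsection{Circuits with NN and NNN gates}

We now let $T$ and $T'$ be arbitrary flip-symmetric three-site gates. We also allow the brick on cells $k,k+1$ to begin with the diagonal gate
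\begin{equation}
\label{eq:strings}
e^{i\beta Z_1Z_2\cdots Z_{2k-1}}\;e^{i\beta'Z_{2k-1}Z_{2k}Z_{2k+1}Z_{2k+2}}.
\end{equation}
This gate commutes with the other bricks and unmatched cells of its round, because each string contains all of their sites or none. We call a sequence of such rounds a \emph{three-site wall}.

\begin{theorem}
\label{thm:nnn}
A three-site wall with $r$ rounds and $J$ three-site gates has an exact implementation with at most $5J+2r+\frac{13}4L$ CNOTs.
\end{theorem}

\begin{proof}
We use the following result of Shende, Bullock and Markov~\cite{smb,sbm06}, together with their method of passing the leftover factor to the next gate. Every two-qubit unitary can be written as $e^{i\gamma Z\otimes Z}W_0$, where $\gamma$ is real and $W_0$ needs at most two CNOTs. By conjugation with a Hadamard gate, the same holds with $Z\otimes X$ or $X\otimes Z$ in the exponent.

Apply $F$ and compile the bricks in time order using circuit~\eqref{eq:brick}. By Eq.~\eqref{eq:table}, the two factors of \eqref{eq:strings} are one-qubit gates on $w_1$ and $w_2$ just after stage I.

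Next write $W=e^{i\gamma\tilde Z_3\tilde X_4}W_0$ and apply only $W_0$. In the local numbering of the brick, the omitted factor is $e^{-i\gamma Y_2Y_3}$. We absorb it into $T'$, which remains a flip-symmetric gate on sites $1,2,3$. Write the image of this updated gate as $e^{i\gamma'\tilde X_3\tilde Z_4}W_0'$ and apply only $W_0'$. The omitted factor is now $e^{-i\gamma'Y_1Y_2}$, which acts on the left cell $k$.

This factor commutes with all gates \eqref{eq:strings} of the next round, because each of their strings contains both sites of cell $k$ or neither. If $k>1$, cell $k$ is the right cell of a brick in that round, and we absorb the factor into the gate $T$ of that brick. If $k=1$, the cell is unmatched and we absorb it into the gate $V$. In the last round we instead implement each $W'$ in full, at the price of one more CNOT.

The bricks thus cost at most $5J+q/2$ CNOTs. Each end cell is unmatched in alternate rounds, so there are at most $r+1$ unmatched cells, at two CNOTs each. Adding $6q-4$ for $F$ and $F^{-1}$ proves the bound.
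\end{proof}

For a particle-conserving circuit with NN and NNN gates, take each three-site gate to be a product of XXZ gates on its three pairs of sites. The leading cost is $5/3$ CNOTs per two-qubit gate. Compared with Theorem~\ref{thm:nn}, the NNN gates add nothing to the cost of a brick. Every triple of consecutive sites, and hence every NNN bond, occurs exactly once in two rounds. This ordering of the gates differs from that of Ref.~\cite{ayeni}.

The first factor in \eqref{eq:strings} breaks the spin-flip symmetry, so these walls are not confined to a spin-flip sector. They contain rotations of $Z_1$ and all NN XXZ gates, including SWAP. By Eq.~\eqref{eq:G}, a sufficiently deep wall therefore realizes any circuit of two-qubit particle-conserving gates.

\section{Comparison of the circuits}
\label{sec:compare}

\subsection{Independent parameters per CNOT}

The number of angles in a circuit can overstate its expressive power, since some of them may be redundant. We therefore compare families of circuits by their \emph{dimension}. This is the dimension of the set of $L$-qubit unitaries that they realize, modulo global phase.

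\begin{theorem}
\label{thm:dim}
(a) Consider all circuits of two-qubit particle-conserving gates, on any pairs of sites, that cost at most $\kappa$ CNOTs when each gate is compiled separately. This family has dimension at most $\kappa+L$, even if SWAP gates are free.

(b) For $m\le L/2$, the dimension of $C_G$ lies between $3M$ and $3M+L$. The dimensions of $C_A$ and $C_B$ are at most $2M$.

(c) For $r\le L/2$, the particle-conserving three-site walls have dimension at least $8J$.
\end{theorem}

The proof is given in Appendix~\ref{app:dim}. Parts (a) and (b) give one precise sense in which $G$ is the best two-qubit gate: three of its four angles are independent inside a circuit, and with three CNOTs it attains the limit of one parameter per CNOT. For $r=q$ we have $J=q(q-1)$, so part (c) and Theorem~\ref{thm:nnn} give at least $8/5-O(1/L)$ parameters per CNOT. These statements concern reachable unitaries and do not predict the behaviour of an optimizer.

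\subsection{Heisenberg models}

\emph{Variational energies.} The map $F$ permutes computational basis states. It also sends products of $Z$ to products of $Z$, and products of $X$ to products of $X$. On $\mathcal H_{N,L}$ we have $\langle Y_iY_j\rangle=\langle X_iX_j\rangle$. When a particle-conserving three-site wall acts on a basis state, any XXZ energy can therefore be estimated by measuring all wires in the $Z$ basis or all in the $X$ basis. Both $F$ and $F^{-1}$ are then carried out classically.

\emph{Time evolution of chains.} An XXZ Hamiltonian with NN and NNN couplings is a sum of flip-symmetric terms on consecutive triples. Two rounds give one Trotter step, at a cost of $10(q-1)+4=5L-6$ CNOTs, apart from the one-time $O(L)$ overhead. Separate gates cost $6L-9$.

For the NN chain $H=\sum_jh_j$, a step of the formula in Ref.~\cite{yang} also visits every triple once. It costs seven CNOTs per site and has an error of order $\tau^2$ for step length $\tau$. (The figure $1.75$ quoted there includes a factor $1/4$ for a reduced error coefficient.) Our step costs five CNOTs per site, and its error can be made $O(\tau^3)$. Indeed, only adjacent bonds fail to commute, so the second-order term in the Baker--Campbell--Hausdorff series is $\tau^2\sum_j\gamma_j[h_j,h_{j+1}]$ with real $\gamma_j$. Multiplying the gate on sites $j,j+1,j+2$ by the flip-symmetric unitary $e^{-\tau^2\gamma_j[h_j,h_{j+1}]}$ cancels this term at no cost.

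\emph{All-to-all couplings.} A swap network~\cite{kivlichan} turns a Trotter step for arbitrary pairwise XXZ couplings into a brick-wall circuit with $m=L/2$. Each gate is an XXZ gate times a SWAP, which is again an XXZ gate. Theorem~\ref{thm:nn} gives $\frac54L^2+2L-4$ CNOTs, in place of the count $\frac32L(L-1)$ used for collective neutrino oscillations~\cite{hall,amitrano}.

Table~\ref{tab:summary} collects the comparisons.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Earlier & Here\\ \hline
CNOTs per NN XXZ gate & $3$ & $5/2$\\
CNOTs per NN or NNN XXZ gate & $3$ & $5/3$\\
CNOTs per three-site block & $7$ & $5$\\
CNOTs per all-to-all step & $3L^2/2$ & $5L^2/4$\\
Independent parameters per CNOT & $\le1$ & $\ge8/5$
\end{tabular}
\end{ruledtabular}
\caption{Leading-order counts. The earlier values refer to optimal gate-by-gate compilation, except in the third row, which refers to Ref.~\cite{yang}. The third and fifth rows compare different circuit layouts. The other rows compare implementations of the same unitary.}
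\label{tab:summary}
\end{table}

\subsection{Connectivity and depth}

The cells change wires in every round, so our CNOT counts assume long-range gates or movable qubits. A local version exists on a ladder with one cell per rung, where every gate of circuit~\eqref{eq:brick} joins neighbours. Following each CNOT of stage III by a SWAP returns the cells to their rungs, and this combination is one iSWAP up to one-qubit gates~\cite{schuch}. The same leading two-qubit gate counts therefore hold on a ladder with native CZ and iSWAP gates. We claim no saving for CNOTs restricted to a line. A round has CNOT depth seven, compared with six for a layer compiled gate by gate.

\section{Conclusion}
\label{sec:conclusion}

We have shown that optimal compilation of each gate does not give an optimal brick-wall circuit, even to leading order. In a fused basis, XXZ circuits and all flux-free particle-conserving circuits cost $5/2$ CNOTs per gate. The same ten-CNOT brick accommodates NNN and three-spin interactions. It then carries more independent parameters per CNOT than any circuit of separately compiled two-qubit particle-conserving gates.

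Two questions remain open. Theorem~\ref{thm:nn} does not cover $C_G$ with arbitrary flux, for which we know no rate below three. We have also not shown that the constants $5/2$ and $8/5$ are optimal, and larger bricks may improve them.

\appendix

\section{Removing the phases of a flux-free circuit}
\label{app:gauge}

We prove Lemma~\ref{lem:gauge}. An XXZ gate commutes with $n_j+n_{j+1}$. At the gate on $(j,j+1)$ in half-layer $s$, we may therefore subtract any $\lambda$ from $\mu_j^{s-1}$ and $\mu_{j+1}^{s-1}$ and add it to $\mu_j^s$ and $\mu_{j+1}^s$. This move preserves the circuit. It preserves the fluxes $\Phi^s$, because it does not change $\mu^{s-1}+\mu^s$ on any site. It preserves $\Phi_j^{s\pm1}$, because it shifts sites $j$ and $j+1$ equally. No other flux is affected.

For $j=2,\dots,L-1$ in increasing order, use the gate on $(j,j+1)$ in the first layer to set $\mu_j^1=0$. Among the phases with $s=1$, this changes only $\mu_j^1$ and $\mu_{j+1}^1$, so the earlier zeros remain.

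Now let $2\le s\le2m-1$, and suppose that $\mu^{s-1}$ vanishes on the interior sites. Every interior site belongs to one gate of half-layer $s+1$. If both sites of this gate are interior, then $\Phi_j^s=0$ gives $\mu_j^s=\mu_{j+1}^s$ modulo $2\pi$, and one move removes both phases. If only one site is interior, one move removes its phase. These moves change only $\mu^s$ and $\mu^{s+1}$, so the lemma follows by induction on $s$.

\section{Dimensions of the circuit families}
\label{app:dim}

We prove the three parts of Theorem~\ref{thm:dim} in turn.

\emph{Part (a).} We use the classification of two-qubit gates by CNOT cost~\cite{vidal,sbm04}. If $V(x,y,z)$ costs at most two CNOTs, then one of its angles is a multiple of $\pi/2$. If it costs at most one, all three are multiples of $\pi/4$. A SWAP adds $\pi/4$ to each angle. Thus, even with free SWAPs, cost two for $K(\theta,\zeta)$ forces one of $\theta,\zeta$ into $\frac\pi4\mathbb Z$, and cost one forces both.

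A particle-conserving gate of cost zero is a product of one-site phases, possibly times a SWAP. For any other gate, Eq.~\eqref{eq:G} shows that the gate together with any incoming one-site phases equals $DK(\theta,\zeta)R(\phi)$, where $D$ is a product of one-site phases. We pass $D$ on to the following gates. The circuit becomes a product of factors $K(\theta,\zeta)R(\phi)$, followed by $L$ one-site phases and a permutation. A factor of cost $1$, $2$ or $3$ has at most $1$, $2$ or $3$ continuous parameters, respectively. There are finitely many discrete choices, so the dimension is at most $\kappa+L$.

\emph{Part (b).} The upper bounds follow from (a) and from counting the angles of $A$ and $B$. For the lower bound it suffices to find $3M$ independent tangent vectors at one point. We use the defining property of the swap network~\cite{kivlichan}: in $d$ alternating steps of neighbour exchanges on $d$ objects, every two objects are exchanged exactly once.

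The gates $G$ include $\mathrm{SWAP}\cdot e^{ih}$ for every $h$ in the real span of
\[
XX+YY,\qquad XY-YX,\qquad ZZ.
\]
Differentiate the circuit at the point where all gates are SWAPs, and move each generator back to the input. It then acts on the two input sites that its gate exchanges. Since $2m\le L$, different gates give different pairs of sites. The $3M$ generators are thus combinations of disjoint sets of non-identity Pauli strings, so they are independent modulo the identity.

\emph{Part (c).} Let $T_0$ be the permutation that moves the first of three sites past the other two. Take as reference point $T=T'=T_0$ and $\beta=\beta'=0$ in every brick, with the identity on unmatched cells. Each brick then exchanges the contents of its two cells. Since $r\le q$, any two input cells meet at most once.

Consider the brick in which input cell $a$, on the left, meets input cell $b=\{b_1,b_2\}$. Each of its two gates acts on $b_1$, $b_2$ and one site $v$ of $a$, and the two gates use different sites $v$. Perturb each gate to $T_0e^{ih}$, with $h$ in the real span of
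\begin{equation}
\label{eq:seven}
\begin{gathered}
X_vX_{b_i}+Y_vY_{b_i},\qquad Z_vZ_{b_i}\qquad(i=1,2),\\
Z_e(X_fY_g-Y_fX_g),
\end{gathered}
\end{equation}
where $(e,f,g)$ runs over the three cyclic shifts of $(v,b_1,b_2)$. These seven operators are flip-symmetric, conserve particle number, and share no Pauli string. The support of any string in \eqref{eq:seven} determines the two cells, hence the brick, and then the site $v$. Different three-site gates therefore contribute disjoint sets of strings.

The angle $\beta'$ contributes the product of $Z$ over $a\cup b$. It has weight four and also determines the brick. The angle $\beta$ contributes the product of $Z$ over the first site of $a$ and all cells currently to the left of $a$. This string has odd weight and contains only $Z$, so it differs from all the previous ones. It determines $a$ and the set of cells to the left of $a$. That set differs between any two bricks with left cell $a$, because the partner in the earlier brick passes to the left of $a$ and stays there.

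Each brick thus contributes $7+7+2=16$ generators, and no non-identity Pauli string occurs twice in the whole circuit. There are $J/2$ bricks, so the dimension is at least $8J$.

\end{document}
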